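# A sharp line theorem for light-like points of submanifolds in Lorentzian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The line theorem of Klyachin and Umehara–Yamada says that, under a suitable condition on the mean curvature, a degenerate light-like point of a $C^3$ hypersurface lies on a light-like geodesic contained in the hypersurface. Umehara and Yamada asked whether $C^2$ suffices. We prove the theorem for $C^{1,1}$ submanifolds of any codimension in any Lorentzian manifold, and we replace their equation for the mean curvature by an inequality of Osgood type. Examples show that both the regularity and the Osgood condition are sharp. For hypersurfaces with mean curvature bounded away from $0$ and $\infty$, we lower the known regularity requirement from real analytic to $C^{2,\alpha}$ with $\alpha>1/2$. This is also sharp.

## 1. Introduction

### Notation

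Let $(M^m,g)$ be a smooth Lorentzian manifold with connection $D$, and write $g=\langle\,,\rangle$. Let $F:S^n\to M$, $2\le n<m$, be an immersion of a manifold without boundary. We assume that $F$ is $C^{1,1}$, meaning that its first derivatives are locally Lipschitz. In local coordinates put
$$s_{\mu\nu}=\langle F_\mu,F_\nu\rangle,\qquad B=\det(s_{\mu\nu}),$$
and let $(\tilde s^{\mu\nu})$ be the cofactor matrix. A point is space-like, time-like or light-like according as $B>0$, $B<0$ or $B=0$. Let $\Sigma=\{B=0\}$. A point of $\Sigma$ is *degenerate* if $dB=0$ there.

For a hypersurface, let $\tilde\nu$ be the nowhere vanishing normal field given by the vector product of the $F_\mu$, so that $\langle\tilde\nu,\tilde\nu\rangle=-B$. Put
$$A=\langle\tilde s^{\mu\nu}D_\mu F_\nu,\tilde\nu\rangle .$$
Off $\Sigma$ the mean curvature is $H=A/(n|B|^{3/2})$. For a graph $t=f(x)$ in Minkowski space $\mathbb R^{n+1}_1$, with a suitable orientation,
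$$B=1-|\nabla f|^2,\qquad A=B\,\Delta f-\tfrac12\nabla B\cdot\nabla f. \tag{1.1}$$

### Previously known results

* Klyachin [K] proved a dichotomy for $C^3$ surfaces in $\mathbb R^3_1$ with $A=0$. A light-like point lies either on a non-degenerate null curve across which the causal type changes, or on a light-like line segment in the surface.
* Umehara and Yamada [UY1, Theorem 3.2 of the arXiv version] extended this to $C^3$ surfaces with $A=\varphi B^2$, $\varphi\in C^1$.
* The strongest result I know is in [UY3], which improves the $C^4$ result of [UY2]. If a $C^3$ hypersurface of a Lorentzian manifold satisfies $A=\varphi B$ with $\varphi\in C^1$, then every degenerate light-like point lies on a light-like geodesic segment of degenerate light-like points. The introduction of [UY3] poses the $C^2$ case as an open problem.
* Non-zero constant mean curvature is treated separately in [UY2, Theorems D and E]. If $F$ is a real analytic hypersurface, $H$ extends analytically and $\log|H|$ is bounded, then every light-like point lies on a light-like geodesic segment in the hypersurface. This uses the result of [HKKUY] that such analytic immersions do not change type.

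### New results

Fix an auxiliary Riemannian metric on $M$. For $v\in T_{F(q)}M$, let $\|v\|$ be the distance from $v$ to the subspace $dF(T_qS)$. Define, almost everywhere,
$$\mathcal A=\|\tilde s^{\mu\nu}D_\mu F_\nu\|.$$
Off $\Sigma$ we have $\mathcal A=n|B|\,\|\vec H\|$, where $\vec H=\frac1n(s^{\mu\nu}D_\mu F_\nu)^\perp$ is the mean curvature vector. For hypersurfaces, $\mathcal A$ is locally comparable to $|A|$.

A *gauge* is a continuous non-decreasing function $\omega:[0,\infty)\to[0,\infty)$, positive on $(0,\infty)$, such that $\omega(s)=O(s^\theta)$ as $s\to0$ for some $\theta\in(0,1]$. It is an *Osgood gauge* if
$$\int_0^1\frac{ds}{\omega(s)}=\infty .$$
Examples, for small $s$, are $s$, $\;s\log\frac1s$ and $s\log\frac1s\log\log\frac1s$. Our hypothesis is:

> **(O)** Every light-like point has a coordinate neighbourhood on which $\mathcal A\le\omega(|B|)$ almost everywhere, for some Osgood gauge $\omega$.

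A $C^{1,1}$ change of coordinates multiplies $\mathcal A$ and $B$ by the squared Jacobian, and $C\omega(Cs)$ is again an Osgood gauge. So (O) is independent of the coordinates and of the auxiliary metric.

For hypersurfaces the inequality needs to be checked only off $\Sigma$ (Remark 2.1). Thus (O) holds whenever $H$ is bounded, and even when $|H|\le C|B|^{-1/2}\log(1/|B|)$ near $\Sigma$. It holds in all the cases listed above.

At a light-like point the induced metric has a one-dimensional kernel. A *generator* is a maximal regular $C^1$ curve in $\Sigma$ tangent to this kernel.

**Theorem 1.** *Let $F$ be a $C^{1,1}$ immersion, of any codimension, satisfying* (O). *Then $B$ is differentiable at every light-like point. Every light-like point is an interior point of a unique generator $\gamma$, and $c=F\circ\gamma$ is a null curve of class $C^2$ in a suitable parameter. For each generator exactly one of the following holds.*

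**(a)** *$dB\ne0$ at every point of $\gamma$. Then $c'$ and $D_{c'}c'$ are everywhere linearly independent. Near each point of $\gamma$, the set $\Sigma$ is a $C^1$ hypersurface of $S$ across which $F$ changes causal type.*

**(b)** *$dB=0$ at every point of $\gamma$. Then $c$ is, up to parametrization, a light-like geodesic of $M$.*

*In particular, (b) holds if $\gamma$ contains one degenerate point, or one point near which $B$ does not change sign.*

This answers the question of [UY3] affirmatively. The differentiability of $B$ is part of the conclusion, since a priori $B$ is only Lipschitz.

**Theorem 2.** *Let $F$ be a hypersurface of class $C^{2,\alpha}$, $\frac12<\alpha\le1$, and let $p\in\Sigma$. Suppose that $C^{-1}\le|H|\le C$ at all non-light-like points near $p$. Then $p$ is degenerate, and it lies on a light-like geodesic segment consisting of degenerate light-like points.*

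**Theorem 3 (sharpness).** *The following surfaces exist in $\mathbb R^3_1$.*

1. *For every gauge $\omega$ that is not Osgood: a $C^2$ graph with $|A|\le\omega(|B|)$ that has degenerate light-like points but contains no null curve.*
2. *For every $p<\infty$ and $\alpha<1$: a surface of class $W^{2,p}_{\rm loc}\cap C^{1,\alpha}_{\rm loc}$ with exactly one light-like point, which is real analytic with $H=0$ elsewhere. That point is degenerate and lies on no light-like segment in the surface.*
3. *A $C^{2,1/2}$ graph with $H\equiv1$ off $\Sigma$ that changes type at a non-degenerate light-like point. That point lies on no light-like segment in the surface.*

So, among gauges, the Osgood condition is necessary and sufficient for Theorem 1. The class $C^{1,1}=W^{2,\infty}_{\rm loc}$ cannot be replaced by $W^{2,p}_{\rm loc}$ or $C^{1,\alpha}$, and Theorem 2 fails for $\alpha=1/2$. Two global consequences of Theorem 1 are given in Section 7.

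### Method

The proofs in [UY1–UY3] differentiate the equation once and apply ODE uniqueness. This needs three derivatives of $F$ and an exact equation.

We use a flow instead. Consider a $C^2$ graph with $|A|\le C|B|$. By (1.1), an identity recorded in [UY2], $|B|$ changes by at most a bounded factor along the local flow of $\nabla f$. The flow is bi-Lipschitz, so it preserves degenerate zeros of $B$. Its trajectories have acceleration $-\frac12\nabla B$, so those through degenerate zeros are straight.

Under (O), however, the differential inequality for $B$ no longer preserves the order of vanishing. For $C^{1,1}$ immersions, $\nabla B$ is not even known to exist along the trajectory. The main step (Section 3) resolves both difficulties by using the first variation of energy to gain regularity of $B$ at its zeros. We also use the classical arguments behind Osgood's uniqueness criterion and Campanato's characterization of Hölder functions.

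## 2. The flow

Fix $p\in\Sigma$. Choose a smooth function $t$ near $F(p)$ with time-like gradient. Since $dF(T_pS)$ contains a null vector, $d(t\circ F)_p\neq0$. So we can complete $t$ to coordinates $(t,x,y)\in\mathbb R\times\mathbb R^{n-1}\times\mathbb R^{m-n}$ on $M$ in which
$$F(t,x)=(t,x,f(t,x)),\qquad f\in C^{1,1},$$
on a small ball $U$ about $p=0$. We use the Euclidean metric of these coordinates as the auxiliary metric. The index $0$ refers to $t$, and $i,j$ run from $1$ to $n-1$. Constants $C$ depend only on the data on $U$.

The level sets of $t$ are space-like, so the matrix $h=(s_{ij})$ is positive definite. Define the Lipschitz objects
$$V^i=-h^{ij}s_{0j},\qquad X=\partial_t+V^i\partial_i,\qquad N=dF(X),\qquad b=\langle N,N\rangle .$$
Then $\langle N,F_i\rangle=0$. In the unimodular frame $(X,\partial_1,\dots,\partial_{n-1})$ the induced metric is $\operatorname{diag}(b,h)$. Hence
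$$B=b\det h,\qquad \tilde s^{\mu\nu}\partial_\mu\otimes\partial_\nu=\det h\,\big(X\otimes X+b\,h^{ij}\partial_i\otimes\partial_j\big).$$
In particular $\Sigma=\{b=0\}$, and on $\Sigma$ the kernel of the metric is spanned by $X$. Since $D_XN-X^\mu X^\nu D_\mu F_\nu=(XV^i)F_i$ is tangent to $F$, we have almost everywhere
$$\tilde s^{\mu\nu}D_\mu F_\nu\equiv\det h\,\big(D_XN+b\,h^{ij}D_iF_j\big)\pmod{dF(TS)}. \tag{2.1}$$

**Remark 2.1.** For a hypersurface, $dF(TS)=N^\perp$ on $\Sigma$. By (2.1), $\mathcal A$ is comparable on $\Sigma$ to $|\langle D_XN,N\rangle|=\frac12|Xb|$. The derivative of a Lipschitz function vanishes almost everywhere on its zero set. So $\mathcal A=0$ almost everywhere on $\Sigma$, for every $C^{1,1}$ hypersurface.

From now on assume (O).

**Lemma 2.2.** *There is an Osgood gauge $\Omega$ such that, almost everywhere on $U$,*
$$\|D_XN\|\le\Omega(|b|),\qquad |Xb|\le\Omega(|b|). \tag{2.2}$$

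*Proof.* By (2.1), $\|D_XN\|\le C\big(|b|+\omega(C|b|)\big)$. Write
$$D_XN=\kappa N+\lambda^iF_i+E,\qquad |E|=\|D_XN\|.$$
The coefficients are bounded, and $Xb=2\langle D_XN,N\rangle=2\kappa b+2\langle E,N\rangle$. So (2.2) holds with $\Omega(s)=C\big(s+\omega(Cs)\big)$.

It remains to see that adding $s$ to a gauge preserves the Osgood property. By monotonicity, $\omega$ is Osgood if and only if $\sum a_k=\infty$, where $a_k=2^{-k}/\omega(2^{-k})$. For $s+\omega(s)$ the corresponding series is $\sum a_k/(1+a_k)$, which then also diverges. ∎

Fix $\beta\in(0,\frac12]$ with $\Omega(s)=O(s^{2\beta})$.

Choose $T,R>0$ small and put $J=[-T,T]$. For $|z|<2R$ let
$$\gamma_z(t)=(t,x_z(t)),\qquad t\in J,$$
be the integral curve of $X$ with $x_z(0)=z$. We call these curves *flow lines*. By Gronwall's inequality, the difference $\xi=x_z-x_{z'}$ of two flow lines satisfies
$$|\xi(t)|+|\xi'(t)|\le C|\xi(t_0)|\qquad(t,t_0\in J). \tag{2.3}$$
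So $(t,z)\mapsto\gamma_z(t)$ is a bi-Lipschitz map onto a neighbourhood of $p$. There is also $r_0\in(0,1)$ such that $\gamma_z(t)+(0,\eta)$ lies on a flow line whenever $|z|\le R$, $t\in J$ and $|\eta|\le r_0$.

The curve $c_z=F\circ\gamma_z$ has velocity $N\circ\gamma_z$, so it is $C^{1,1}$, uniformly in $z$.

**Lemma 2.3.**

1. *Along every flow line, $|(b\circ\gamma_z)'|\le\Omega(|b\circ\gamma_z|)$ almost everywhere. If $0<s<s'$, $|b(\gamma_z(t_1))|\le s$ and $|b(\gamma_z(t_2))|\ge s'$, then*
$$|t_2-t_1|\ge\int_s^{s'}\frac{d\sigma}{\Omega(\sigma)}. \tag{2.4}$$
2. *A flow line that meets $\Sigma$ lies in $\Sigma$.*
3. *If $\gamma_{z_0}$ lies in $\Sigma$, then $D_tc_{z_0}'$ is tangent to $F$ for almost every $t$.*

*Proof.* Call $z$ *good* if, for almost every $t$, the map $dF$ is differentiable at $\gamma_z(t)$ and (2.2) holds there. Bi-Lipschitz maps preserve null sets, so almost every $z$ is good by Fubini's theorem. For good $z$ and $t_1<t_2$,
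$$|b(\gamma_z(t_2))-b(\gamma_z(t_1))|\le\int_{t_1}^{t_2}\Omega\big(|b(\gamma_z(t))|\big)\,dt .$$
Both sides are continuous in $z$, so this holds for all $z$. This gives the differential inequality. It follows that
$$t\mapsto\int_s^{\max(s,\,|b(\gamma_z(t))|)}\frac{d\sigma}{\Omega(\sigma)}$$
is 1-Lipschitz, which gives (2.4). Letting $s\to0$ in (2.4) proves (2).

For (3), let $z\to z_0$ through good values. The $c_z'$ are uniformly Lipschitz and converge uniformly to $c_{z_0}'$. Hence $D_tc_z'\to D_tc_{z_0}'$ weak-$*$ in $L^\infty(J)$.

Let $\Pi_z(t)$ be the Euclidean orthogonal projection with kernel $dF(T_{\gamma_z(t)}S)$. Then $\Pi_z\to\Pi_{z_0}$ uniformly. By (2.2), $|\Pi_zD_tc_z'|\le\Omega(|b\circ\gamma_z|)$ almost everywhere, and the right side tends to $0$ uniformly. Therefore $\Pi_{z_0}D_tc'_{z_0}=0$ almost everywhere. ∎

## 3. Regularity of $b$ at its zeros

Fix a flow line $\gamma(t)=(t,x(t))=\gamma_{z_0}(t)$ in $\Sigma$ with $|z_0|\le R$, and let $c=F\circ\gamma$. The constants below do not depend on this choice. Define $\ell\in L^\infty(J,\mathbb R^{n-1})$ by
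$$\ell_i=-2\langle D_tc',F_i\rangle .$$
By Lemma 2.3(3) and $\langle c',F_i\rangle=0$, almost everywhere
$$D_tc'=\kappa\,c'-\tfrac12h^{ij}\ell_iF_j . \tag{3.1}$$
The $t$-components of $c'$ and $F_j$ are $1$ and $0$. So $\kappa=\Gamma^0(c',c')$, where $\Gamma$ denotes the Christoffel symbols of $g$. In particular $\kappa$ is continuous.

**Proposition 3.1.** *After modification on a null set, $\ell$ is $\beta$-Hölder continuous. After decreasing $r_0$,*
$$\big|b(t,x(t)+\eta)-\ell(t)\cdot\eta\big|\le C|\eta|^{1+\beta}\qquad(t\in J,\ |\eta|\le r_0). \tag{3.2}$$

*Proof.* **Step 1: first variation.** Fix $t_0\in J$ and $\eta$ with $r=|\eta|\le r_0$. Let $\tilde\gamma(t)=(t,x(t)+\xi(t))$ be the flow line with $\xi(t_0)=\eta$. Let $Y=F\circ\tilde\gamma-c$ be the difference in coordinates, viewed as a vector field along $c$.

We have $Y'=N\circ\tilde\gamma-N\circ\gamma$, and $N$ and $dF$ are Lipschitz. So (2.3) gives
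$$|Y|+|Y'|\le Cr,\qquad Y=\xi^iF_i(\gamma)+O(r^2).$$
Consequently
$$\langle Y,c'\rangle=O(r^2),\qquad -2\langle Y,D_tc'\rangle=\ell\cdot\xi+O(r^2). \tag{3.3}$$

Expand the smooth function $(q,v)\mapsto g_q(v,v)$ at $(c,c')$, where it vanishes. For almost every $t$ we obtain
$$
\begin{aligned}
b(\tilde\gamma)&=(\partial_Yg)(c',c')+2\langle Y',c'\rangle+O(r^2)\\
&=2\langle D_tY,c'\rangle+O(r^2)\\
&=2\frac{d}{dt}\langle Y,c'\rangle-2\langle Y,D_tc'\rangle+O(r^2).
\end{aligned}
$$
Integrating over any interval $I\subset J$ and using (3.3),
$$\Big|\int_I\big(b(\tilde\gamma)-\ell\cdot\xi\big)\,dt\Big|\le Cr^2. \tag{3.4}$$

**Step 2: localization.** Let $I$ be a closed interval of length $\delta$ containing $t_0$, and let $\ell_I$ be the mean of $\ell$ over $I$. Since $b$ is Lipschitz and vanishes on $\gamma$, we have $|b(\tilde\gamma)|\le Cr$. By Lemma 2.3(1) and (2.3), for $t\in I$,
$$|b(\tilde\gamma(t))-b(\tilde\gamma(t_0))|\le C\delta r^{2\beta},\qquad |\xi(t)-\eta|\le C\delta r\le C\delta r^{2\beta}.$$
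Dividing (3.4) by $\delta$ gives
$$\big|b(t_0,x(t_0)+\eta)-\ell_I\cdot\eta\big|\le C\Big(\frac{r^2}{\delta}+\delta r^{2\beta}\Big). \tag{3.5}$$
When $\delta$ is comparable to $r^{1-\beta}$, the right side is at most $Cr^{1+\beta}$.

**Step 3: convergence of the means.** Let $I$ be a closed interval of small length $\delta$, and let $I'$ be one of its halves. Choose $t_0\in I'$ and define $r$ by $\delta=r^{1-\beta}$. Apply (3.5) to $I$ and to $I'$, and subtract. Since the direction of $\eta$ is arbitrary,
$$|\ell_I-\ell_{I'}|\le Cr^\beta=C\delta^{\beta/(1-\beta)}.$$
Repeated bisection and summation of a geometric series give
$$|\ell(t)-\ell_I|\le C|I|^{\beta/(1-\beta)} \tag{3.6}$$
at every Lebesgue point $t\in I$ of $\ell$. Hence $\ell$ has a Hölder continuous representative of exponent $\beta/(1-\beta)\ge\beta$, and this representative satisfies (3.6) for all $t\in I$.

Combining (3.5) and (3.6) with $\delta=|\eta|^{1-\beta}$ proves (3.2). ∎

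**Proposition 3.2.** *Either $\ell\equiv0$ on $J$, or $\ell$ has no zero on $J$.*

*Proof.* Suppose that $\ell$ has a zero but does not vanish identically. Let $K>1$ be a constant, fixed below, and put $\varepsilon_k=K^{-k}$. By the intermediate value theorem there is a monotone sequence $(t_k)_{k\ge k_0}$ in $J$ with $|\ell(t_k)|=\varepsilon_k$. We take $k_0$ so large that (3.2) applies in what follows.

For $0<r\le\varepsilon_{k+1}^{1/\beta}$, consider the flow line $\tilde\gamma=\gamma+(0,\xi)$ with $\xi(t_k)=r\,\ell(t_k)/\varepsilon_k$. We have $r^{1+\beta}\le r\varepsilon_{k+1}$. So (2.3) and (3.2) give a constant $C_1\ge1$, independent of $K$, $k$ and $r$, such that
$$b(\tilde\gamma(t_k))\ge(K-C_1)\,r\varepsilon_{k+1},\qquad |b(\tilde\gamma(t_{k+1}))|\le C_1r\varepsilon_{k+1}.$$

Fix $K\ge3C_1$ such that $K^{1+1/\beta}=2^L$ for an integer $L$. Apply (2.4) with $s=C_1r\varepsilon_{k+1}$ and $s'=2s$. Letting $r$ vary, we obtain
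$$|t_k-t_{k+1}|\ge\int_s^{2s}\frac{d\sigma}{\Omega(\sigma)}\qquad\text{for all }0<s\le2^{-L(k+1)}.$$
Adding these inequalities for $s=2^{-L(k+1)-j}$, $j=1,\dots,L$, gives
$$L\,|t_k-t_{k+1}|\ge\int_{2^{-L(k+2)}}^{2^{-L(k+1)}}\frac{d\sigma}{\Omega(\sigma)} .$$
Now sum over $k\ge k_0$. The left side is at most $2LT$, because $(t_k)$ is monotone. The right side is infinite, because $\Omega$ is Osgood. This is a contradiction. ∎

## 4. Proof of Theorem 1

**Generators.** By Lemma 2.3(2), the flow line through $p$ lies in $\Sigma$, and it is tangent to the kernel of the metric. Conversely, a regular $C^1$ curve in $\Sigma\cap U$ tangent to the kernel becomes an integral curve of $X$ when parametrized by $t$. Since $X$ is Lipschitz, generators exist, are unique, and have no endpoints in $S$. By (3.1) and the continuity of $\kappa$ and $\ell$, the null curve $c$ is $C^2$.

**Differentiability.** Let $q=\gamma(t_0)\in\Sigma$ and $q'=(t,\bar x)$ be near $p$. Apply (3.2) with $\eta=\bar x-x(t)$. Since $x(\cdot)$ is $C^{1,1}$ and $\ell$ is $\beta$-Hölder, $b$ is differentiable at $q$, with
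$$db_q=\ell(t_0)\cdot\big(dx-x'(t_0)\,dt\big),\qquad |b(q')-db_q(q'-q)|\le C|q'-q|^{1+\beta}. \tag{4.1}$$
The constant is uniform for $q\in\Sigma$ near $p$. As $b(q)=0$ and $\det h$ is continuous, $B$ is differentiable at $q$ and $dB_q=\det h(q)\,db_q$. Thus $q$ is degenerate if and only if $\ell(t_0)=0$.

**The dichotomy.** By Proposition 3.2, both degeneracy and non-degeneracy are open conditions along a generator. So one of them holds along the whole generator.

In the degenerate case (3.1) reads $D_tc'=\kappa c'$, so $c$ is a reparametrized light-like geodesic. In the non-degenerate case (3.1) shows that $D_tc'$ and $c'$ are linearly independent.

**The set $\Sigma$ in case (a).** Let $q_1,q_2\in\Sigma$ be near $p$, and put $d=|q_1-q_2|$. Apply (4.1) with both base points, at $q'=q_2$ and at $q'=q_2+v$ with $|v|=d$. Subtracting gives $|db_{q_1}-db_{q_2}|\le Cd^\beta$. So $db$ is continuous on $\Sigma$.

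Suppose $db_p\ne0$. Choose linear coordinates $(w,u)\in\mathbb R^{n-1}\times\mathbb R$ with $\partial_ub(p)>0$. On a suitable small box about $p$, each function $u\mapsto b(w,u)$ is negative at the lower end, positive at the upper end, and has positive derivative at each of its zeros. It therefore has exactly one zero $u=\psi(w)$, and it changes sign there.

For two points of this graph, (4.1) gives
$$\partial_ub\,\Delta u+\partial_wb\cdot\Delta w=O\big((|\Delta u|+|\Delta w|)^{1+\beta}\big).$$
On a small box this shows first that $\psi$ is Lipschitz, and then that $\psi$ is differentiable with continuous differential $-\partial_wb/\partial_ub$. So $\Sigma$ is a $C^1$ hypersurface near $p$, and $F$ changes type across it. ∎

## 5. Proof of Theorem 2

By Remark 2.1, (O) holds near $p$ with $\omega(s)=Cs$. So we may take $\Omega(s)=Cs$. By Theorem 1 it suffices to show that $db_p=0$.

Suppose not. Since $Xb(p)=0$, there is $e\in\mathbb R^{n-1}$ with $db_p(0,e)>0$. Put $u(t,r)=b(\gamma_{re}(t))$. From $|Xb|\le C|b|$ we get
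$$C^{-1}r\le u(t,r)\le Cr\qquad(t\in J,\ r>0\text{ small}). \tag{5.1}$$
Both $b$ and $X$ are $C^{1,\alpha}$, and hence so is the flow of $X$. Therefore $u(t,r)=u_1(t)\,r+O(r^{1+\alpha})$, and $u_1>0$ by (5.1). It follows that
$$\log\frac{u(T,r)}{u(0,r)}=\text{const}+O(r^\alpha). \tag{5.2}$$

Put $W=D_XN+b\,h^{ij}D_iF_j$. Where $b>0$, (2.1) gives
$$nb\,\vec H=W^\perp=W-\frac{\langle W,N\rangle}{b}\,N-h^{ij}\langle W,F_i\rangle F_j .$$
Take $t$-components, denoted by a superscript $0$. Since $N^0=1$ and $F_j^0=0$,
$$nb\,\vec H^{\,0}=P-\tfrac12X\log b,\qquad P:=W^0-h^{ij}\langle D_iF_j,N\rangle .$$
The function $P$ is $C^{0,\alpha}$ on all of $U$. Integrating along $\gamma_{re}$ and using (2.3) and (5.2), we find
$$G(r):=\int_0^T\big(nb\,\vec H^{\,0}\big)(\gamma_{re}(t))\,dt=\text{const}+O(r^\alpha). \tag{5.3}$$

On the other hand, $\vec H=\pm H\tilde\nu/\sqrt B$. The vector $\tilde\nu(p)$ is non-zero and null, so $\tilde\nu^0(p)\ne0$. We may assume that $U$ was chosen so small that $|\tilde\nu^0|$ is bounded away from $0$.

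By (5.1) and the bounds on $|H|$, the integrand in (5.3) has absolute value comparable to $\sqrt r$. It is continuous in $t$, so it has constant sign. Hence
$$C^{-1}\sqrt r\le|G(r)|\le C\sqrt r .$$
The upper bound forces the constant in (5.3) to vanish. The lower bound then gives $\sqrt r\le Cr^\alpha$ for all small $r>0$. This is impossible for $\alpha>1/2$. ∎

## 6. Proof of Theorem 3

### (1) The Osgood condition

Let $\omega$ be a gauge with $\int_0^1ds/\omega(s)<\infty$. For small $|y|$, define $w(y)\ge0$ by
$$\int_0^{w(y)}\frac{ds}{\omega(s)}=|y| .$$
Then $w$ is $C^1$, with $w'=\operatorname{sgn}(y)\,\omega(w)$ and $w(0)=w'(0)=0$. Consider the $C^2$ graph
$$t=f(x,y)=\int_0^y\sqrt{1-w(\tau)}\,d\tau .$$
By (1.1), $B=w$ and
$$|A|=|f_{yy}|=\frac{\omega(w)}{2\sqrt{1-w}}\le\omega(B)\qquad\text{wherever } w\le\tfrac34 .$$

The light-like points form the $x$-axis, and they are all degenerate. All other points are space-like, so a null curve on the surface would have to lie in the $x$-axis. But that line is space-like.

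### (2) The regularity $C^{1,1}$

We use the classical representation of time-like zero mean curvature surfaces as sums of two null curves. Write the metric of $\mathbb R^3_1$ as $dx^2-2\,dy\,dz$. For an even integer $k\ge2$, define $\Phi(u,v)=(x,y,z)$ by
$$x=\frac{u^{k+1}-v^{k+1}}{k+1},\qquad y=u+v,\qquad z=\frac{u^{2k+1}+v^{2k+1}}{2(2k+1)} .$$
The vectors $\Phi_u$ and $\Phi_v$ are null, $\langle\Phi_u,\Phi_v\rangle=-\frac12(u^k+v^k)^2$, and $\Phi_{uv}=0$. So away from the origin the surface is time-like with $H=0$.

For fixed $y$, the coordinate $x$ increases strictly from $-\infty$ to $\infty$ with $u$. Thus $(u,v)\mapsto(x,y)$ is a homeomorphism of $\mathbb R^2$. Its Jacobian is $u^k+v^k$. The surface is therefore an entire graph $z=\zeta(x,y)$, real analytic off the origin, and the chain rule gives
$$\zeta_x=\tfrac12(u^k-v^k),\qquad \zeta_y=\tfrac12u^kv^k,\qquad B=-2\zeta_y-\zeta_x^2=-\tfrac14(u^k+v^k)^2 .$$
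So $\zeta$ is $C^1$, and the origin is the only light-like point.

We have $\zeta(\lambda^{k+1}x,\lambda y)=\lambda^{2k+1}\zeta(x,y)$ for $\lambda>0$. With $\rho=|x|^{1/(k+1)}+|y|$, this homogeneity gives
$$\zeta_{xx}=O(\rho^{-1}),\qquad\zeta_{xy}=O(\rho^{k-1}),\qquad\zeta_{yy}=O(\rho^{2k-1}),\qquad B=O(\rho^{2k}).$$
Near the origin the second derivatives are thus $O(|x|^{-1/(k+1)})$. Hence $\zeta\in W^{2,p}_{\rm loc}$ for all $p<k+1$. By Morrey's embedding, any prescribed $p<\infty$ and $\alpha<1$ are attained for large $k$.

Near the origin we also have $B=O\big(|(x,y)|^{2k/(k+1)}\big)$, and $2k/(k+1)>1$. So the origin is degenerate.

A light-like segment in the surface through the origin would be tangent to the plane $z=0$, and so would lie on the $y$-axis. But $\zeta(0,y)=(y/2)^{2k+1}/(2k+1)\ne0$ for $y\ne0$.

### (3) The exponent $1/2$

Use polar coordinates $(\rho,\vartheta)$ near $(x,y)=(1,0)$, and put $w=\rho-\rho^{-1}$. Consider the helicoidal graph
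$$t=f=\vartheta+v(\rho),\qquad v(1)=0,\qquad v'=\frac{|w|^{3/2}}{\sqrt{\rho\,(1+w|w|)}} .$$
It is of class $C^{2,1/2}$, and
$$B=1-\rho^{-2}-(v')^2=\frac{w}{\rho\,(1+w|w|)} .$$
So the light-like points are those with $\rho=1$. They are non-degenerate, and the type changes across them.

We have $v'/\sqrt{|B|}=|w|$. For $\rho\ne1$, (1.1) gives
$$2\operatorname{sgn}(B)\,H=\operatorname{div}\frac{\nabla f}{\sqrt{|B|}}=\frac1\rho\,\frac{d}{d\rho}\big|\rho^2-1\big|=2\operatorname{sgn}(B).$$
Hence $H\equiv1$.

The only light-like line tangent to the surface at $(t,x,y)=(0,1,0)$ is $s\mapsto(s,1,s)$. Since $f(1,s)=\arctan s+O(|s|^5)\ne s$ for small $s\ne0$, no segment of this line through the point lies in the surface. ∎

The last example also shows that the non-existence of real analytic mixed type surfaces with non-zero constant mean curvature [HKKUY] does not extend to $C^{2,1/2}$. The exponent $5/2$ in $v$ is the one that appears in the $(2,5)$-cuspidal edges found on space-like constant mean curvature surfaces in [HKS].

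## 7. Two global consequences

The first corollary was known for $C^3$ graphs with $A=\varphi B$, $\varphi\in C^1$, and for real analytic graphs of constant mean curvature [AHUY, UY3].

**Corollary 4.** *Let $f:\mathbb R^n\to\mathbb R$ be locally $C^{1,1}$. Suppose that its graph in $\mathbb R^{n+1}_1$ has no time-like points and satisfies* (O), *as it does when $H$ is bounded. Then the graph is either space-like or a light-like hyperplane.*

*Proof.* Suppose there is a light-like point. After a translation it lies over $0$, and $f(0)=0$. Since $B\ge0$, its generator is a straight line by Theorem 1. The generator has no endpoints, so there is a unit vector $e$ with $f(se)=s$ for all $s\in\mathbb R$.

We conclude by the argument used in [AHUY], where it is credited to Bartnik and Ecker. As $f$ is 1-Lipschitz,
$$s-|x-se|\le f(x)\le -s+|x+se| .$$
Letting $s\to\infty$ gives $f(x)=e\cdot x$. ∎

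**Corollary 5.** *Suppose that $M$ has a smooth function $\tau$ with time-like gradient. Then a $C^{1,1}$ immersion of a closed manifold into $M$ satisfying* (O) *has no light-like points. In particular, no closed $C^{1,1}$ hypersurface of $\mathbb R^{n+1}_1$ satisfies* (O), *so none has bounded mean curvature off $\Sigma$.*

*Proof.* If the compact set $\Sigma$ were non-empty, $\tau\circ F$ would attain its maximum over $\Sigma$ at some point. That point is interior to a generator. But $\tau\circ F$ is strictly monotone along a generator, because its image is a null curve. This proves the first assertion.

A closed connected hypersurface of $\mathbb R^{n+1}_1$ is space-like where $t$ is maximal and time-like where $x^1$ is maximal. So it has a light-like point. ∎
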